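\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[All sections and pencils of the MCK Lefschetz fibration]
{All sections and all supporting pencils of the Matsumoto-Cadavid-Korkmaz Lefschetz fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Matsumoto-Cadavid-Korkmaz Lefschetz fibration of genus $g\geq 2$ has exactly eight smooth sections up to isotopy if $g$ is even, and exactly sixteen if $g$ is odd. It is supported by exactly nine Lefschetz pencils, all of them holomorphic; three are minimal for even $g$ and two for odd $g$. More generally, any Lefschetz fibration of genus $g\geq2$ has at most $8g+8$ isotopy classes of $(-1)$-sections, and a holomorphic one has at most three supporting minimal pencils. Both bounds are sharp, and the second fails for smooth fibrations.
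\end{abstract}

\maketitle

\section{Introduction}

A Lefschetz pencil becomes a Lefschetz fibration when its base points are blown up, and the pencil is then said to \textit{support} the fibration. To recover the pencil one has to remember the exceptional spheres, which are disjoint sections of square $-1$, or \textit{$(-1)$-sections}. Listing the pencils that support a given fibration therefore requires control over all of its $(-1)$-sections. Relations in mapping class groups are an efficient way to produce sections, but they seldom show that a list is complete. Indeed, smooth sections behave irregularly in general. Lee and Serv\'an~\cite{LS1} found fibrations of every genus $g\geq2$ with infinitely many homologically distinct sections, while Baykur and Hamada~\cite{BHam} found fibrations with none. It is asked in~\cite[Section 1.1]{LS1} whether the number of homotopy classes of sections can be finite and positive.

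We consider this problem for the fibration of Matsumoto~\cite{Mat}, Cadavid~\cite{Cad} and Korkmaz~\cite{Kor}, abbreviated MCK. Hamada~\cite[Theorems 2 and 7]{Ham} proved that, in genus $g\geq2$, the largest number of its disjoint $(-1)$-sections is four for even $g$ and eight for odd $g$. He constructed four supporting minimal pencils in the even case and six in the odd case, and showed that they fall into at least three and at least two isomorphism classes, respectively. He expected all of them to be different, and asked whether they are holomorphic~\cite[Remark 9, Question 10]{Ham}. Since then, Hamada and Hayano~\cite{HH} have classified the holomorphic pencils of genus one, leaving the smooth case open. Lee and Serv\'an~\cite{LS2} have twisted Hamada's pencils into infinitely many pencils on a ruled surface; these support pairwise different fibrations.

Our main result is a complete classification. For $g\geq2$, \textit{the MCK Lefschetz fibration has exactly $8$ (for even $g$) or $16$ (for odd $g$) smooth sections up to isotopy}, with no assumption on their self-intersection (Theorem~\ref{thm:sections}). \textit{It has exactly nine supporting pencils, all holomorphic, of which exactly three (for even $g$) or two (for odd $g$) are minimal} (Theorem~\ref{thm:pencils}). Thus the questions of Hamada and of Lee and Serv\'an have positive answers, whereas the pencils that~\cite{Ham} could not distinguish are in fact isomorphic.

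Much of the argument applies to arbitrary Lefschetz fibrations. We show that a $(-1)$-section is determined up to isotopy by its homology class, and that for $g\geq2$ there are at most $8g+8$ of them (Theorem~\ref{thm:general}). No holomorphic fibration has more supporting minimal pencils than the MCK fibration of even genus (Theorem~\ref{thm:three}), but there are smooth fibrations with at least five (Theorem~\ref{thm:five}). We also settle the smooth case in genus one (Corollary~\ref{cor:one}).

Several of the ideas have earlier sources. Pseudoholomorphic exceptional spheres were used to constrain Lefschetz fibrations by Stipsicz~\cite{Sti}, Smith~\cite{Smi} and Sato~\cite{Sat}, and the adjoint class $K+F$ is a standard tool for fibered algebraic surfaces; see for instance~\cite{Kon}. Descriptions of the MCK fibration by double covers go back to~\cite{Mat} and appear in~\cite{FS}; for algebraic fibrations of this kind in genus two see~\cite{Xiao}. The example of Theorem~\ref{thm:five} is obtained by twisting one half of a fibration, as in~\cite{LS2}.

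Our conventions are as follows. A Lefschetz fibration $f\colon X\to S^2$ is relatively minimal, has connected fibers of genus $g\geq1$ and at least one critical point, and is injective on its critical set. Sections are smooth, and they are isotoped through sections. A \textit{$k$-system} is an unordered set of $k$ disjoint $(-1)$-sections. It determines a pencil with $k$ base points, and a factorization
\[
t_{c_m}\cdots t_{c_1}=t_{\delta_1}\cdots t_{\delta_k}
\]
in the mapping class group of the $k$-holed fiber $\Sigma_g^k$. Here products act from right to left, and the vanishing cycles $c_1,\dots,c_m$ come from paths ordered counterclockwise. Two pencils are isomorphic if and only if their factorizations are Hurwitz equivalent in the generalized sense of~\cite{BHay}, which allows the boundary components to be permuted. Pencils are always counted up to isomorphism. A pencil is \textit{minimal} if its total space contains no sphere of square $-1$; its system is then maximal.

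We use Korkmaz's definition~\cite[Sections 2 and 3]{Kor} of the MCK fibration. View $\Sigma_g$ as the double cover of $\C\cup\{\infty\}$ branched at real points $p_0<\dots<p_{2g+1}$. Let $\sigma_i$ be the positive half-twist about $[p_{i-1},p_i]$, and put $\Delta_k=\sigma_1\cdots\sigma_k$ and $\bar\Delta_k=\sigma_k\cdots\sigma_1$. For $0\leq k\leq g$, the braid $\bar\Delta_k\Delta_{2g+1-k}\Delta_{2g-k}^{-1}\bar\Delta_k^{-1}$ is the half-twist about the arc
\[
\beta_k=\bar\Delta_k\Delta_{2g-k}([p_{2g-k},p_{2g+1-k}]).
\]
Let $B_k\subset\Sigma_g$ be the preimage of $\beta_k$. A round circle $\ell$ enclosing exactly $p_0,\dots,p_g$ lifts to one curve $C$ if $g$ is even and to two curves $a,b$ if $g$ is odd. The MCK fibration $f_W\colon X_W\to S^2$ is given by the relation $W=1$ in $\Mod(\Sigma_g)$, where
\begin{equation}\label{eq:W}
W=\begin{cases}
(t_{B_0}\cdots t_{B_g}t_C)^2 & \text{for even } g,\\
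(t_{B_0}\cdots t_{B_g}t_a^2t_b^2)^2 & \text{for odd } g.
\end{cases}
\end{equation}

After collecting some tools in Section~\ref{S:basic}, we treat general fibrations in Section~\ref{S:general}. Section~\ref{S:model} gives an equation for $f_W$, from which the classification is derived in Section~\ref{S:MCK}. Section~\ref{S:other} counts minimal pencils for other fibrations.

\section{Basic facts}\label{S:basic}

We identify $H_2(X)$ with $H^2(X)$ and write $F$ for the class of a fiber.

\subsection{Fibered almost complex structures}
Let $f\colon X\to S^2$ be a Lefschetz fibration with a section. Fix Lefschetz charts at the critical points and values, and a complex structure $j$ on $S^2$ for which the latter charts are holomorphic. An almost complex structure $J$ inducing the orientation of $X$ is \textit{fibered} if $df\circ J=j\circ df$ and $J$ is standard in the charts near the critical points. If $f$ is holomorphic we use holomorphic charts, so that the given complex structure is fibered.

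At a regular point, $J$ consists of a positive complex structure on $\ker df$ and an off-diagonal term ranging over an affine space. These choices form a contractible set. Hence any two fibered structures are joined by a smooth path of fibered structures. Since sections avoid critical points, any given disjoint sections are $J$-holomorphic for some fibered $J$. Put $K=-c_1(X,J)$. Then $K\cdot F=2g-2$, and for every section $S$ the splitting $TX|_S=TS\oplus\ker df$ gives
\begin{equation}\label{eq:adj}
K\cdot S=-2-S^2 .
\end{equation}

As $F\neq0$ over $\R$, there is a closed $2$-form $\eta$ that is positive on the fibers and tames the standard structure at the critical points~\cite[proof of Theorem 10.2.18]{GS}. For an area form $\omega_0$ on $S^2$ we have $f^*\omega_0(\xi,J\xi)\geq0$, with equality only for $\xi\in\ker df$, and for such $\xi\neq0$ we have $\eta(\xi,J\xi)>0$. By compactness, the form
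\begin{equation}\label{eq:omega}
\omega=\eta+\lambda f^*\omega_0
\end{equation}
tames every member of a given path of fibered structures once $\lambda$ is large.

\subsection{Spheres in symplectic $4$-manifolds}
A class in a closed symplectic $4$-manifold $(X,\omega)$ is \textit{exceptional} if it is represented by an embedded symplectic sphere of square $-1$. By \textit{rational or ruled} we mean $\PP^2$, an $S^2$-bundle over a closed surface, or a blow-up of one of these; such a manifold has $b^+=1$ and torsion-free homology. Besides positivity of intersections and Gromov compactness, we use the following results. A general reference for the first three is~\cite{Wen}.
\begin{enumerate}
\item[(F1)] An embedded $J$-holomorphic sphere of square $-1$ is Fredholm regular, so it moves smoothly under any small smooth deformation of $J$~\cite{HLS}.
\item[(F2)] For every tame $J$, an exceptional class is a sum of classes of nonconstant $J$-holomorphic spheres~\cite{McD1}. If two different exceptional classes are not orthogonal, then $X$ is rational or ruled~\cite{McD2}.
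\item[(F3)] If $R$ is the class of an embedded symplectic sphere of square $0$, then $X$ is an $n$-fold blow-up, $n\geq0$, of an $S^2$-bundle with fiber class $R$. The classes $E_i$ of the blow-ups and the classes $R-E_i$ are exceptional~\cite{McD1}.
\item[(F4)] If $X$ is not rational or ruled, then $K\cdot[\omega]\geq0$~\cite{Tau,Liu}.
\item[(F5)] The total space of a Lefschetz fibration of genus $g\geq 2$ has $K^2\geq4-4g$, that is, $(K+F)^2\geq0$~\cite{Sti}.
\end{enumerate}

\subsection{Deformations}\label{ss:deform}
A \textit{nodal fibration} is defined like a Lefschetz fibration, except that a fiber may contain several critical points. Their vanishing cycles are disjoint, and listing them in any order gives a monodromy factorization. In a smooth family of nodal fibrations equipped with $k$-systems, the Hurwitz class of the factorization in $\Mod(\Sigma_g^k)$ is constant. Indeed, enclose the critical values of one member in small disjoint disks. For all nearby members, the factorization over each disk consists of the twists about the same disjoint curves. In particular, isotopic systems give isomorphic pencils.

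\section{$(-1)$-sections of a Lefschetz fibration}\label{S:general}

We first show that one fibered structure accounts for all $(-1)$-sections at once, and then determine how these sections can intersect.

\subsection{Making sections holomorphic}

\begin{lemma}\label{lem:bubble}
Let $J$ be fibered, and let $E\in H_2(X;\Z)$ satisfy $E^2=K\cdot E=-1$ and $F\cdot E=1$. If $E$ is a sum of classes of nonconstant $J$-holomorphic spheres, then there is only one summand, and it is a section.
\end{lemma}

\begin{proof}
Composing the spheres with $f$ gives holomorphic self-maps of $S^2$ whose degrees add up to $1$. So one sphere is a section $S$ and the others lie in fibers. A nonconstant sphere in a fiber lifts to the normalization of a component. If $g\geq2$, all these normalizations have positive genus, so there is no such sphere. If $g=1$, all fibers are irreducible, so $E=S+mF$, where $m\geq0$ vanishes only if there are no other spheres. Since $K\cdot F=0$, equation~\eqref{eq:adj} gives $S^2=-1$. Then $-1=E^2=-1+2m$.
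\end{proof}

\begin{proposition}\label{prop:isotopy}
Let $J$ be any fibered structure. Every $k$-system is isotopic, through $k$-systems, to a unique $J$-holomorphic one. Two systems consisting of the same homology classes are isotopic.
\end{proposition}

\begin{proof}
Choose a path $J_\tau$, $0\leq\tau\leq1$, of fibered structures such that the system is $J_0$-holomorphic and $J_1=J$. Choose a form~\eqref{eq:omega} taming the path. Let $E$ be the class of one of the sections. Since $E^2<0$, positivity of intersections allows at most one $J_\tau$-holomorphic section in the class $E$.

The set of $\tau$ for which this section exists is open by (F1), because a $J_\tau$-holomorphic sphere of degree one over the base is a section. It is closed by Gromov compactness and Lemma~\ref{lem:bubble}. So the section exists for all $\tau$, and it depends smoothly on $\tau$ by (F1) and uniqueness. Different members of the system have intersection number zero, so they stay disjoint. The system reached at $\tau=1$ depends only on the homology classes.
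\end{proof}

\subsection{The intersection pattern}
Let $g\geq2$, and fix a fibered $J$. By Proposition~\ref{prop:isotopy}, it suffices to study the $J$-holomorphic $(-1)$-sections. Their classes are exceptional for~\eqref{eq:omega}, and they are orthogonal to $K+F$ by~\eqref{eq:adj}.

\subsubsection{All of them are disjoint}
Call them $E_1,\dots,E_k$; there are at most $b^-(X)$. If $X$ is rational or ruled, then (F5) gives
\[
k\leq b^-=9-4b_1-K^2\leq 4g+5 .
\]
Otherwise (F4), applied to the blow-down, gives $(K-\sum E_i)\cdot[\omega]\geq0$. Letting $\lambda\to\infty$ in~\eqref{eq:omega}, we get $k\leq2g-2$.

\subsubsection{Two of them meet}
Suppose that $E\cdot E'=m\geq1$, and put $R=E+E'$. By (F2), $X$ is rational or ruled, so $b^+=1$. The classes $R$ and $K+F$ are orthogonal. They are nonzero, as $R\cdot F=2$ and $(K+F)\cdot F=2g-2$. Their squares are nonnegative, by $R^2=2m-2$ and (F5). For a form with $b^+=1$, two such classes are proportional and have square zero. Thus $m=1$ and
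\begin{equation}\label{eq:KF}
K+F=(g-1)R .
\end{equation}

Smoothing the node of $E\cup E'$ gives a symplectic sphere in the class $R$. By (F3), $X$ is an $n$-fold blow-up of an $S^2$-bundle over some $\Sigma_h$, with exceptional classes $E_i^+$ and $E_i^-=R-E_i^+$ for $1\leq i\leq n$. We have $K^2=8-8h-n$, while~\eqref{eq:KF} gives $K^2=4-4g$. Hence $n=4(g+1-2h)$.

By~\eqref{eq:KF} we have $F\cdot E_i^\pm=1$, so each $E_i^\pm$ is represented by a $J$-holomorphic section, by (F2) and Lemma~\ref{lem:bubble}. Conversely, a $(-1)$-section $S$ is orthogonal to $R$, so its class is $m_0R+\sum m_iE_i^+$. The equations $S^2=-1$ and $F\cdot S=1$ force it to be one of the $E_i^\pm$.

Finally, suppose that $h\geq1$ and let $S$ be any section. The projection of the sphere $S$ to $\Sigma_h$ has degree zero, so $R\cdot S=0$. Then $K\cdot S=-1$ by~\eqref{eq:KF}, and $S^2=-1$ by~\eqref{eq:adj}. We have proved the following.

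\begin{theorem}\label{thm:general}
A Lefschetz fibration $f\colon X\to S^2$ of genus $g\geq2$ satisfies exactly one of the following.
\begin{enumerate}[\upshape(i)]
\item There are at most $4g+5$ isotopy classes of $(-1)$-sections, and they have pairwise disjoint representatives. The maximal system is unique up to isotopy.
\item $X$ is the $n$-fold blow-up of an $S^2$-bundle over $\Sigma_h$, where $n=4(g+1-2h)>0$. There are exactly $2n$ isotopy classes $E_1^\pm,\dots,E_n^\pm$ of $(-1)$-sections. Isotopy classes of systems correspond bijectively to the subsets containing no pair $\{E_i^+,E_i^-\}$. If $h\geq1$, every section is a $(-1)$-section.
\end{enumerate}
In particular, $f$ has at most $8g+8$ isotopy classes of $(-1)$-sections, and finitely many supporting pencils.
\end{theorem}

The bound $8g+8$ is attained for every $g\geq 2$ by blowing up a generic pencil of bidegree $(2,g+1)$ on $\PP^1\times\PP^1$. Indeed, one of the two rulings through a base point becomes a $(-1)$-section that meets the exceptional curve, so (ii) holds with $h=0$.

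\section{A holomorphic model of the MCK Lefschetz fibration}\label{S:model}

We proceed in three steps. We introduce a class of conic bundles on which the sections $E_i^\pm$ are visible. By moving their equations around loops, we find systems that give isomorphic pencils. We then identify $f_W$ with one of these conic bundles.

\subsection{Conic bundles}\label{ss:conic}
Let $Y$ be a compact Riemann surface of genus $h$ and $L$ a line bundle of degree $d\geq1$ on $Y$, with $g=2h+d-1\geq2$. For a quadratic form
\[
Q=us_0^2+2ws_0s_1+vs_1^2,\qquad u,v,w\in H^0(Y,L^2),
\]
let $X_Q=\{z^2=Q\}\subset L\boxtimes\mathcal{O}(1)$ be the associated double cover of $Y\times\PP^1$. Denote its projections by $\pi\colon X_Q\to Y$ and $f_Q\colon X_Q\to\PP^1$, and put $s=s_1/s_0$. We call $Q$ \textit{admissible} if
\begin{enumerate}
\item[(A)] the discriminant $w^2-uv$ has only simple zeros, and
\item[(B)] for every $s\in\PP^1$, the section $Q(\cdot,s)$ of $L^2$ has only zeros of order at most two.
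\end{enumerate}

Condition (A) holds if and only if $X_Q$ is smooth. Near a point $p\in Y$ with $Q(p,\cdot)\neq0$ this follows by completing the square. If $Q(p,\cdot)=0$, then (A) fails, and the branch curve is singular because $\{p\}\times\PP^1$ meets the rest of it. Given (A), the critical points of $f_Q$ lie over the multiple zeros of the sections $Q(\cdot,s)$, and (B) says that they are nondegenerate. So $Q$ is admissible exactly when $f_Q$ is a nodal fibration, and its genus is then $g$. Admissibility is a Zariski open condition. Hence the admissible forms in any linear space of forms constitute a connected set.

For admissible $Q$, the map $\pi$ has $n=4d$ singular fibers, which lie over the zeros of the discriminant. Each consists of two $(-1)$-curves $E_i^+,E_i^-$ meeting once, and these are sections of $f_Q$. We call them \textit{lines}. If $f_Q$ is a Lefschetz fibration, the lines represent all its $(-1)$-sections, by Theorem~\ref{thm:general}.

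A form with $w=0$ is called \textit{diagonal}. It is admissible if and only if $uv$ has simple zeros and all ramification points of $\psi=-u/v\colon Y\to\PP^1$ have index two. The fiber over $s$ is then the double cover of $Y$ branched at $\psi^{-1}(s^2)$. The indices $1,\dots,n$ fall into two \textit{blocks} of size $2d$, given by the zeros of $u$ and of $v$. The corresponding lines are
\begin{equation}\label{eq:lines}
\begin{aligned}
z&=\zeta s_1 &&\text{over } p, &&\text{where } u(p)=0,\ \zeta^2=v(p),\\
z&=\zeta s_0 &&\text{over } p, &&\text{where } v(p)=0,\ \zeta^2=u(p).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:split}
An admissible diagonal triple $(Y,L,Q)$ can be deformed, through such triples, to one for which the ramification points of $\psi$ have distinct images. Then $f_Q$ is a holomorphic Lefschetz fibration.
\end{lemma}

\begin{proof}
The ramification points are not zeros of $uv$. Choose a smooth function $\chi\colon Y\to\C$ that vanishes near the zeros of $uv$ and is constant near each ramification point, with distinct constants. For small $\tau\geq0$, the map $\psi_\tau=\psi+\tau\chi$ is holomorphic near the ramification points of $\psi$ and is an orientation-preserving local diffeomorphism elsewhere. It is therefore holomorphic for a unique complex structure on $Y$, which depends smoothly on $\tau$.

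Keep the holomorphic structure of $L$ near the zeros of $v$, and elsewhere declare the local square roots of $v$ to be holomorphic. Then $v$ and $u_\tau=-\psi_\tau v$ are holomorphic and define an admissible diagonal form. For small $\tau>0$ the critical values of $\psi_\tau$ are distinct.
\end{proof}

\subsection{Permuting the lines}
A \textit{signed permutation} is a permutation of the lines that respects the pairs $\{E_i^+,E_i^-\}$. For $i\neq j$ there are two \textit{reflections} that exchange the indices $i,j$ and fix the other lines, namely $E_i^\pm\leftrightarrow E_j^\pm$ and $E_i^\pm\leftrightarrow E_j^\mp$. The reflections on $m$ indices generate the group $\D_m$ of signed permutations with an even number of sign changes.

For admissible $Q$, let $G(Q)$ be the group of signed permutations $\mu$ such that, for every system $\mathcal S$ of lines, $\mathcal S$ and $\mu(\mathcal S)$ have Hurwitz equivalent factorizations. By Section~\ref{ss:deform}, a path of admissible triples identifies the groups at its ends, and the permutation induced by a loop belongs to $G(Q)$.

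\begin{lemma}\label{lem:blocks}
If $Q$ is admissible and diagonal, then $G(Q)$ contains the group $\D_{2d}\times\D_{2d}$ acting on the two blocks, and an element that exchanges the blocks. It has at most three orbits on the $n$-systems of lines.
\end{lemma}

\begin{proof}
We may assume that $\psi$ is as in Lemma~\ref{lem:split}. The form $(u+\tau v)s_0^2+vs_1^2$ is admissible whenever $\tau\in\C$ is a regular value of $\psi$. By~\eqref{eq:lines}, its lines in the second block do not depend on $\tau$. Its lines in the first block are the points over $\tau$ of the covering
\[
\{\zeta^2=v\}\longrightarrow Y\xrightarrow{\ \psi\ }\PP^1 .
\]
The curve $\{\zeta^2=v\}$ is smooth and connected, since $v$ has simple zeros. Hence loops of $\tau$ give a subgroup $H\subset G(Q)$ that fixes the lines of the second block and is transitive on the $4d$ lines of the first. A loop around one critical value acts by a reflection, so $H$ is generated by reflections.

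By transitivity, we can choose reflections in $H$ whose pairs of indices form a spanning tree of the block. After renaming signs, they all have the form $E_i^\pm\leftrightarrow E_j^\pm$, and they generate the symmetric group of the block. This group is not transitive on the lines, so $H$ also contains a reflection $E_i^\pm\leftrightarrow E_j^\mp$. Therefore $H=\D_{2d}$. The second block is treated in the same way.

Next, join $Q$ to $vs_0^2+us_1^2$ through admissible diagonal forms with coefficients in the span of $u,v$. This path carries the zeros of $u$ to the zeros of $v$, and conversely. Interchanging $s_0$ and $s_1$ identifies the last fibration with $f_Q$, by a map covering the identity of $Y$. The result is an element of $G(Q)$ that exchanges the blocks.

The group $\D_{2d}\times\D_{2d}$ has four orbits on $n$-systems, indexed by the parities $(\nu_1,\nu_2)$ of the numbers of minus signs in the blocks. An exchange of blocks acts on them as $(\nu_1,\nu_2)\mapsto(\nu_2,\nu_1)+\text{constant}$, which is not the identity.
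\end{proof}

\subsection{The equation of the MCK fibration}\label{ss:equation}
Let $g\geq2$. Put $d=1$ if $g$ is even and $d=2$ if $g$ is odd. Choose $e_0,\dots,e_g\in\C$ with
\[
|e_k|=\tfrac12,\qquad 0<\arg e_g<\dots<\arg e_0<\pi .
\]
Let $Y$ be the smooth compact curve $y^2=\prod_{k=0}^g(x-e_k)$, of genus $h=\lfloor g/2\rfloor$. It has $d$ points over $x=\infty$; let $P$ be their sum and $L=\mathcal O(P)$. Polynomials in $x$ of degree at most $d$ are sections of $L^2$. We take
\begin{equation}\label{eq:Q0}
Q_0=x\,s_0^2-(1+x^d)\,s_1^2,\qquad\text{so that}\qquad \psi=r(x),\quad r(x)=\frac{x}{1+x^d}.
\end{equation}
The zeros of $u$ and $v$ are simple. They lie over $x=0$ and $x=-1$ if $d=1$, and over $x=0,\infty$ and $x=\pm\ii$ if $d=2$. The map $\psi$ ramifies, with index two, at the ramification points of $x$ and, if $d=2$, at the four points over $x=\pm1$. So $Q_0$ is admissible. We claim that $f_{Q_0}$ has the factorization~\eqref{eq:W}.

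\subsubsection{Korkmaz's curves}
The braid $\Delta_{2g-k}$ drags $p_{2g-k}$ to $p_0$ through the upper half-plane, and $\bar\Delta_k$ drags $p_0$ to $p_k$ through the lower half-plane. Fix a real point $o<p_0$. Up to isotopy, $\beta_k$ therefore consists of an arc from $p_k$ to $o$ in the lower half-plane and an arc from $o$ to $p_{2g+1-k}$ in the upper half-plane. Draw $\ell$ through $o$ as well.

These curves can be drawn disjoint away from $o$, and their branches leave $o$ in the counterclockwise order $\ell,\beta_g,\dots,\beta_0,\ell,\beta_g,\dots,\beta_0$. Consequently an orientation-preserving homeomorphism of the sphere takes $\ell$ to $\R\cup\{\infty\}$ and each $\beta_k$ to the segment $[-\sqrt{e_k},\sqrt{e_k}]$.

The fiber of $f_{Q_0}$ over $s=0$ is given by $z^2=x$, so it is the hyperelliptic curve $y^2=\prod(z^2-e_k)$. We can thus identify it with $\Sigma_g$ in such a way that $B_k$ lies over $z\in[-\sqrt{e_k},\sqrt{e_k}]$, and $C$ or $a\cup b$ lies over $z\in\R\cup\{\infty\}$.

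\subsubsection{The vanishing cycles}
In the $x$-sphere consider the star whose arms, in counterclockwise order, are
\begin{align*}
&[0,+\infty],\ [0,e_g],\dots,[0,e_0] &&\text{if } d=1,\\
&[-1,0],\ [0,1],\ [0,e_g],\dots,[0,e_0] &&\text{if } d=2.
\end{align*}
The map $r$ embeds this star in $\C$: it is a M\"obius transformation if $d=1$, and it identifies only $x$ with $1/x$ if $d=2$. The tips go to the critical values of $\psi$. Taking the preimage under $s\mapsto s^2$, we obtain a system of vanishing paths for $f_{Q_0}$ based at $s=0$, which runs through the list of arms twice.

As $s^2$ moves out along the image of an arm, the branch points $\psi^{-1}(s^2)$ move along the preimage of that path in $Y$. On each component containing a ramification point, two branch points approach each other along an embedded arc, which the other branch points avoid. The vanishing cycle is the circle over this arc.

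For the arm $[0,e_k]$ the arc is $x^{-1}([0,e_k])$, and the vanishing cycle is $B_k$. If $d=1$, the arm $[0,+\infty]$ gives the circle over $z\in\R\cup\{\infty\}$, which is $C$. If $d=2$, the arm $[0,1]$ gives the two arcs of $x^{-1}([0,+\infty])$, and hence $a$ and $b$. The arm $[-1,0]$ gives the two circles over $z\in\ii\R\cup\{\infty\}$. These are again isotopic to $a$ and $b$, because the second and fourth quadrants contain none of the points $\pm\sqrt{e_k}$. The factorization is therefore $W$. Together with Lemma~\ref{lem:split}, this gives:

\begin{proposition}\label{prop:model}
The nodal fibration $f_{Q_0}$ has monodromy factorization $W=1$. It deforms through admissible diagonal triples to a holomorphic Lefschetz fibration isomorphic to $f_W$.
\end{proposition}

\section{Sections and supporting pencils of the MCK Lefschetz fibration}\label{S:MCK}

\subsection{The sections}
By Proposition~\ref{prop:model}, $f_W$ has two $(-1)$-sections with intersection number one. So it falls under Theorem~\ref{thm:general}(ii), with $h=\lfloor g/2\rfloor\geq1$ and $n=4d$. Since the lines are homologically distinct, we obtain:

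\begin{theorem}\label{thm:sections}
For $g\geq2$, the MCK Lefschetz fibration of genus $g$ has exactly $8$ isotopy classes of smooth sections if $g$ is even, and exactly $16$ if $g$ is odd. The same numbers count homotopy classes and homology classes of smooth sections. Every section has self-intersection $-1$. There are exactly $2^k\binom{n}{k}$ isotopy classes of $k$-systems, where $n=4$ for even $g$ and $n=8$ for odd $g$.
\end{theorem}

\subsection{The supporting pencils}
By Propositions~\ref{prop:isotopy} and~\ref{prop:model}, every pencil supporting $f_W$ is obtained by contracting lines in a holomorphic Lefschetz fibration, and so is holomorphic. It remains to decide which systems of lines for $Q_0$ have equivalent factorizations.

\subsubsection{Even genus}
In the affine coordinate $s$, equation~\eqref{eq:Q0} reads $z^2=x-(1+x)s^2$. Let $E_1^\pm,E_2^\pm$ be the lines $z=\pm\ii s$ over the two points with $x=0$, and let $E_3^\pm,E_4^\pm$ be the lines $z=\pm\ii$ over the two points with $x=-1$. We record a system as $(\varepsilon_1\varepsilon_2\,|\,\varepsilon_3\varepsilon_4)$, where $\varepsilon_j$ is the sign of the chosen line, or $0$ if neither $E_j^+$ nor $E_j^-$ is chosen.

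The group $\D_2$ brings each block to one of $00$, ${+}0$, ${+}{+}$, ${+}{-}$. By exchanging the blocks we may assume that the first contains at least as many lines as the second. Lemma~\ref{lem:blocks} therefore reduces every system with $1\leq k\leq3$ to one of the first six in Table~\ref{T:even}, and it leaves at most three classes with $k=4$.

We distinguish the systems by their separating vanishing cycles, as in~\cite{Ham}. The reducible fibers lie over $s=1$ and $s=-1$, and each has the two components $z=\pm\ii$. The base points are distributed between these components according to the signs $(\varepsilon_1,\varepsilon_2,\varepsilon_3,\varepsilon_4)$ over $s=1$, and $(-\varepsilon_1,-\varepsilon_2,\varepsilon_3,\varepsilon_4)$ over $s=-1$. For each of the two fibers take the smaller of the numbers of base points on its components. The resulting unordered pair is an invariant of the pencil, which we call its \textit{splitting}. Together with $k$, it separates all nine rows of Table~\ref{T:even}. The last two columns follow by comparison with~\cite[Table 1]{Ham}.

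\begin{table}[htbp]
\caption{The supporting pencils for even $g$.}\label{T:even}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|cccc}\hline
$k$ & system & splitting & type in \cite{Ham} & total space\\ \hline
$1$ & $({+}0\,|\,00)$ & $0,0$ & & \\ \hline
$2$ & $({+}{+}\,|\,00)$ & $0,0$ & & \\
 & $({+}0\,|\,{+}0)$ & $0,1$ & & \\
 & $({+}{-}\,|\,00)$ & $1,1$ & & \\ \hline
$3$ & $({+}{+}\,|\,{+}0)$ & $0,1$ & & \\
 & $({+}{-}\,|\,{+}0)$ & $1,1$ & & \\ \hline
$4$ & $({+}{+}\,|\,{+}{+})$ & $0,2$ & I$B$ & $\Sigma_{g/2}\tilde\times S^2$\\
 & $({+}{+}\,|\,{+}{-})$ & $1,1$ & I$A$, II$A$ & $\Sigma_{g/2}\times S^2$\\
 & $({+}{-}\,|\,{+}{-})$ & $2,2$ & II$B$ & $\Sigma_{g/2}\tilde\times S^2$\\ \hline
\end{tabular}
\end{table}

\subsubsection{Odd genus}
Here the two blocks can be mixed. Let $V$ be the space of forms
\[
Q=Q'+xQ''+x^2Q''',
\]
where $Q',Q'',Q'''$ are quadratic forms in $s_0,s_1$ with constant coefficients. If $Q\in V$ is admissible, its discriminant is a binary quartic with four distinct roots in the $x$-sphere, and two of the eight indices lie over each root. For $Q_0$, the first block lies over $0,\infty$ and the second over $\pm\ii$.

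Let $Z$ be the variety of triples $(Q,x_1,x_2)$ such that $Q\in V$, the points $x_1,x_2\in\PP^1$ are distinct, and $Q$ is degenerate at both. The part of $Z$ with $(x_1,x_2)=(0,\infty)$ is defined by the degeneracy of $Q'$ and $Q'''$. It is the product of two irreducible quadric cones and $\C^3$. Its translates under the action of $GL_2(\C)$ on the variable $x$ cover $Z$, so $Z$ is irreducible. The Zariski open subset on which $Q$ is admissible is therefore connected.

A path in this subset from $(Q_0,0,\infty)$ to $(Q_0,0,\ii)$ gives an element $\mu\in G(Q_0)$ that sends two indices of the first block to different blocks. Conjugating by $\mu$ the two reflections on these indices, we find in $G(Q_0)$ both reflections on a pair of indices from different blocks. Together with $\D_4\times\D_4$, they generate $\D_8$.

The group $\D_8$ is transitive on $k$-systems for each $k\leq7$, and it has two orbits on $8$-systems. Replacing $E_i^+$ by $E_i^-$ in an $8$-system changes the blown-down ruled surface by an elementary transformation, which interchanges $\Sigma_h\times S^2$ and $\Sigma_h\tilde\times S^2$. So the two orbits give different pencils. The total spaces of Hamada's pencils are listed in~\cite[Table 2]{Ham}, and we arrive at the classification.

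\begin{theorem}\label{thm:pencils}
For $g\geq2$, the MCK Lefschetz fibration of genus $g$ is supported by exactly nine Lefschetz pencils up to isomorphism, and all of them are holomorphic.
\begin{enumerate}[\upshape(i)]
\item For even $g$ they are the pencils of Table~\ref{T:even}. Exactly three are minimal. Hamada's types $\mathrm{I}A$ and $\mathrm{II}A$ are isomorphic.
\item For odd $g$ there is one pencil with $k$ base points for each $1\leq k\leq7$, and there are two with eight base points. The latter two are the minimal ones. One lies on $\Sigma_{(g-1)/2}\tilde\times S^2$ and is isomorphic to types $\mathrm{I}A$ and $\mathrm{II}A$. The other lies on $\Sigma_{(g-1)/2}\times S^2$ and is isomorphic to types $\mathrm{I}B\sharp$, $\mathrm{I}B\flat$, $\mathrm{II}B\sharp$ and $\mathrm{II}B\flat$.
\end{enumerate}
\end{theorem}

\section{Minimal pencils supporting other fibrations}\label{S:other}

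It is natural to ask whether any Lefschetz fibration has more than three supporting minimal pencils. The answer depends on the category.

\subsection{Holomorphic fibrations}
Let $f\colon X\to\PP^1$ be a holomorphic Lefschetz fibration of genus $g\geq2$. In case (i) of Theorem~\ref{thm:general} there is at most one supporting minimal pencil, so assume (ii). By Proposition~\ref{prop:isotopy}, the sections $E_1^\pm$ may be taken to be complex curves. Contracting one of them turns the other into a smooth rational curve of square zero. Hence $E_1^++E_1^-$ is a fiber of a holomorphic map $\pi\colon X\to Y$ with general fiber $\PP^1$~\cite[V.4.3]{BHPV}.

The map $(\pi,f)\colon X\to Y\times\PP^1$ has degree two. It is finite, because no fiber of $f$ contains a rational curve. Its branch curve meets a general $\{p\}\times\PP^1$ twice. Thus $f=f_Q$ for some line bundle $L$ and some admissible $Q$, and $\deg L\geq1$ since $\pi$ has a singular fiber.

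We deform $Q$ to a diagonal form. Let $U$ be the span of $u,v,w$. By (A) it has no base point, so its dimension is $2$ or $3$. Call a nonzero element of $U$ \textit{bad} if it has a zero of order at least three. If $\dim U=2$, then $s\mapsto[Q(\cdot,s)]$ maps $\PP^1$ onto $\PP(U)$, so by (B) no element is bad.

If $\dim U=3$, a zero $p$ of order at least three is one of the finitely many zeros of the Wronskian of $U$. The elements vanishing at $p$ form a two-dimensional subspace. It contains some $Q(\cdot,s)$, which is not bad, so the elements vanishing to order at least three at $p$ form a subspace of dimension at most one. Hence only finitely many points of $\PP(U)$ are bad.

In either case, a general two-dimensional subspace of $U$ has no bad element and no base point. Two general elements $u',v'$ of it have simple zeros, so $u's_0^2+v's_1^2$ is admissible. This form is joined to $Q$ through admissible forms with coefficients in $U$. Since a minimal pencil comes from an $n$-system, Lemma~\ref{lem:blocks} gives the following.

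\begin{theorem}\label{thm:three}
A holomorphic Lefschetz fibration of genus $g\geq2$ is supported by at most three minimal Lefschetz pencils. The MCK fibration of even genus attains this bound.
\end{theorem}

\subsection{A smooth fibration with five minimal pencils}
In this subsection homology has coefficients in $\Z/2\Z$, and the sum of two sets is their symmetric difference.

\subsubsection{The construction}
Let $h\geq4$, $I=\{0,\dots,2h+1\}$ and $\Lambda=\{0,1,2,3\}$. Choose distinct purely imaginary numbers $e_i$, $i\in I$, with $|e_i|<1$, and let $Y$ be the curve $y^2=\prod_{i\in I}(x-e_i)$ of genus $h$. The set $\{|x|\geq2\}\subset Y$ consists of two disks $N_1,N_2$. Let $q_j\in N_j$ be the point with $x=3$, and let $\gamma_i$ be the arc from $q_1$ to $q_2$ over the segment $[e_i,3]$.

The arcs $\gamma_i$ cut $Y$ into two disks. So $H_1(Y,\{q_1,q_2\})$ consists of the sums $\gamma_T=\sum_{i\in T}\gamma_i$ for $T\subset I$, with the single relation $\gamma_I=0$. Pushing $N_1$ around a loop of class $\gamma_\Lambda$ that avoids $N_2$ gives a diffeomorphism $\varphi$ of $Y$ that is the identity on $N_1\cup N_2$ and satisfies $\varphi_*\gamma_i=\gamma_i+\gamma_\Lambda$.

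Put $t(s)=10s/(1+s^2)$. This function maps each of the hemispheres $|s|<1$ and $|s|>1$ bijectively onto $\C\setminus\{t\in\R:|t|\geq5\}$, and $t(1/3)=t(3)=3$. Define a surface in $Y\times\PP^1$ by
\[
\mathcal B=\{x(p)=t(s),\ |s|\leq1\}\ \cup\ \{x(\varphi^{-1}(p))=t(s),\ |s|\geq1\}.
\]
Near $|s|=1$ both equations force $p\in N_1\cup N_2$ and therefore agree, so $\mathcal B$ is smooth. It has degree two over both factors, so there are double covers branched along it. They correspond bijectively to the double covers of $Y\times\{1/3\}$ branched at $q_1,q_2$, since both sets are torsors over $H^1(Y)$. Let $X$ be the one for which $\gamma_0$ is a branch cut over $s=1/3$.

The projection $f\colon X\to\PP^1$ is a Lefschetz fibration of genus $g=2h$, with $2h+2$ critical values in each hemisphere. Using the paths over the segments $[e_i,3]$, the vanishing cycles are the preimages of the $\gamma_i$ in the fiber over $1/3$ and the preimages of the $\varphi(\gamma_i)$ in the fiber over $3$. Transport between these fibers along $[1/3,3]$ covers a diffeomorphism of $Y$ supported in $N_1\cup N_2$, which acts trivially on $H_1(Y,\{q_1,q_2\})$.

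Over each $N_j\times\PP^1$ the manifold $X$ is given by $z^2=1+s^2-10s/x$. Let $p_1,p_2\in N_1$ and $p_3,p_4\in N_2$ now denote the points with $x=-5,5,-5,5$, respectively. The map $X\to Y$ is an $S^2$-bundle away from these four points, and over each of them it has a pair of lines. For $\varepsilon\in\{\pm1\}^4$, let $\mathcal S(\varepsilon)$ be the system
\[
z=\varepsilon_j(1+s)\ \text{ over } p_j\quad(j=1,3),\qquad
z=\varepsilon_j(1-s)\ \text{ over } p_j\quad(j=2,4).
\]
It blows down to a minimal pencil on an $S^2$-bundle over $Y$. Changing one sign changes the diffeomorphism type of this bundle.

\subsubsection{An invariant}
Taking preimages defines a map $H_1(Y,\{q_1,q_2\})\to H_1(\Sigma_g)$. It kills the branch cut $\gamma_0$. On $H_1(Y)$ it is Poincar\'e dual to pullback, which is injective because a ramified double cover is surjective on fundamental groups. So its kernel is $\{0,\gamma_0\}$. Its image is isotropic, because the cover has degree two.

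Thus any two vanishing cycles have even intersection number, and Hurwitz moves merely permute their classes in $H_1(\Sigma_g^4)$. It follows that \textit{the number of three-element sets of critical points whose vanishing cycles add up to zero in $H_1(\Sigma_g^4)$} is an invariant of the pencil. We denote it by $\kappa(\varepsilon)$.

A set of critical points is a pair $\rho=(T,T')$ of subsets of $I$, one for each hemisphere. Call $\rho$ a \textit{relation} if its vanishing cycles add up to zero in the closed fiber. This means that
\begin{equation}\label{eq:relation}
T+T'+|T'|\Lambda\in\{\emptyset,\ I,\ \{0\},\ I+\{0\}\}.
\end{equation}
The same sum in $H_1(\Sigma_g^4)$ is then a sum $\partial\rho$ of boundary classes, and $\partial$ is additive. Since the union of all $\gamma_i$ separates $p_1,p_2$ from $p_3,p_4$, we have
\begin{equation}\label{eq:full}
\partial(I,\emptyset)=\partial(\emptyset,I)=\delta_1+\delta_2 .
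\end{equation}

Consider the four relations
\[
\rho_1=(\{0\},\emptyset),\quad \rho_2=\rho_1+(I,\emptyset),\quad
\rho_3=(\emptyset,\{1,2,3\}),\quad \rho_4=\rho_3+(\emptyset,I).
\]
The arcs of $\rho_1$, and likewise those of $\rho_3$, have total class $\gamma_0$ and so form a branch cut. The cut divides the fiber over $1/3$, respectively $3$, into two sheets, and $\partial\rho$ is the sum of the $\delta_j$ lying on one sheet. The cuts avoid the two disks $|x|>3$. Over each of these disks $z^2$ is a positive multiple of $1-3/x$, so the sheets are distinguished there by the sign of $\operatorname{Re}z$. At the base points these signs are $(\varepsilon_1,\varepsilon_2,\varepsilon_3,\varepsilon_4)$ for $s=1/3$, and $(\varepsilon_1,-\varepsilon_2,\varepsilon_3,-\varepsilon_4)$ for $s=3$.

Combining this with~\eqref{eq:full}, we find signs $\theta,\theta'$ such that $\partial\rho_m=0$ if and only if $\varepsilon=\pm\varepsilon^{(m)}$, where
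\begin{align*}
\varepsilon^{(1)}&=(1,1,\theta,\theta), & \varepsilon^{(2)}&=(1,1,-\theta,-\theta),\\
\varepsilon^{(3)}&=(1,-1,\theta',-\theta'), & \varepsilon^{(4)}&=(1,-1,-\theta',\theta').
\end{align*}
These vectors are distinct up to sign, and each has an even number of negative entries.

\subsubsection{Computing the invariant}
The product of all the twists sends $\alpha\in H_1(\Sigma_g^4)$ to $\alpha+\sum_c(\alpha\cdot c)\,c$, summed over the vanishing cycles, whereas the boundary twists fix $\alpha$. So the vanishing cycles that meet $\alpha$ an odd number of times form a relation with $\partial=0$. For $A\subset I\setminus\{0\}$ of even size, the functional $\gamma_T\mapsto|A\cap T|$ vanishes on $\gamma_0$, so it is given by intersection with some $\alpha$. Hence
\begin{equation}\label{eq:trivial}
\partial\bigl(A,\ A+|A\cap\Lambda|\,I\bigr)=0 .
\end{equation}

If $|T|+|T'|=3$, the set in~\eqref{eq:relation} has odd size at most $7$, so it equals $\{0\}$. The relations with three elements are therefore the following.
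\begin{itemize}
\item The three pairs $(\{j\},\{0,j\})$ with $1\leq j\leq3$. For $A=I\setminus\{0,j\}$, such a pair equals $\rho_1+(I,I)+(A,A)$. By~\eqref{eq:full} and~\eqref{eq:trivial}, it has $\partial=\partial\rho_1$.
\item The $2h-2$ pairs $(\{j\},\{0,j\})$ with $j\geq4$. For $A=I\setminus\{0,j\}$, such a pair equals $\rho_2+(A,A+I)$, so it has $\partial=\partial\rho_2$.
\item The four pairs $\rho_3+(A,A)$ with $A\subset\{1,2,3\}$ of even size. They have $\partial=\partial\rho_3$.
\end{itemize}
Thus $\kappa$ takes the values $3$, $2h-2$, $4$, $0$ on $\varepsilon^{(1)},\dots,\varepsilon^{(4)}$, and these values are distinct because $h\geq4$. The system $\mathcal S(1,1,1,-1)$ gives a fifth pencil, whose total space differs from that of the first four. This proves:

\begin{theorem}\label{thm:five}
For every even $g\geq8$ there is a Lefschetz fibration of genus $g$ on $\Sigma_{g/2}\times S^2\#4\overline{\mathbb{CP}}{}^2$ that is supported by at least five nonisomorphic minimal Lefschetz pencils.
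\end{theorem}

By Theorem~\ref{thm:three}, these fibrations are not holomorphic.

\section{Final remarks}

\subsection*{Questions}
Theorem~\ref{thm:general} bounds the number of supporting minimal pencils by $2^{4g+4}$, and shows that it can exceed one only if $X$ is rational or ruled and $K^2=4-4g$. The invariant behind Theorem~\ref{thm:five} needs the vanishing cycles to have even intersection numbers, and we obtained this only for $n=4$. We have not been able to decide the following.

\begin{question}
Is the number of minimal pencils supporting a smooth Lefschetz fibration bounded independently of the genus?
\end{question}

\subsection*{Applications}
Proposition~\ref{prop:isotopy} also holds for $g=1$. By the classification of genus-one Lefschetz fibrations~\cite{Moi}, the only one with a $(-1)$-section is the holomorphic fibration $E(1)\to\PP^1$, which is the MCK fibration of genus one. Every system on it is therefore isotopic to a system of complex curves. By~\cite[Theorem 1.2]{HH}, there are exactly ten holomorphic genus-one pencils without embedded spheres in their fibers. We obtain a negative answer to~\cite[Question 1.3]{HH}, which also completes Theorem~\ref{thm:pencils} in the remaining genus.

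\begin{corollary}\label{cor:one}
Every smooth genus-one Lefschetz pencil whose vanishing cycles are essential in the closed torus is isomorphic to a holomorphic one. There are exactly ten such pencils: the cubic pencil on $\PP^2$ with $0,1,\dots,8$ of its base points blown up, and the pencil of bidegree $(2,2)$ on $\PP^1\times\PP^1$. Exactly two of them are minimal.
\end{corollary}

\end{document}
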